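\documentclass{amsart}
\usepackage{amsmath,amssymb,bbm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ones}{\mathbbm{1}}
\DeclareMathOperator{\dens}{dens}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Sparse Extremal Designs in Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extremal graphical design is a weighted set of vertices that averages all but one eigenspace of a graph. Babecki and Thomas conjectured that the smallest positively weighted extremal designs of the hypercube $Q_d$ in frequency order are certain linear codes, which contain a quarter of all vertices when $d\equiv 4$ mod $8$. We show that the true size is polynomially smaller. For every $d\not\equiv 2$ mod $4$ there is a positively weighted extremal design with $O(2^d/d^{1/37})$ vertices, and with real weights the smallest extremal design has $\Theta(2^d/d)$ vertices. By Gale duality, the extremal eigenpolytope has a facet containing almost all of its vertices. We also determine, over all orderings of the eigenspaces, exactly when hypercubes have positively weighted extremal designs of vanishing density.
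\end{abstract}
\maketitle

\section{Introduction}

A graphical design is a quadrature rule on a graph. It consists of a set of vertices, with weights, whose weighted sum reproduces the global average of every function in a prescribed list of eigenspaces. The design is \emph{extremal} if the list omits only one eigenspace. The weights may be real, positive, or all equal, and in the last case the design is called \emph{combinatorial}. The basic problem is to find how small a design of each type can be.

In this paper we study this problem for the hypercube $Q_d$. Its eigenspaces $\Lambda_0,\ldots,\Lambda_d$ are indexed by Hamming weight, and the \emph{frequency order} omits a middle eigenspace $\Lambda_m$, with $|d-2m|\le 1$. If $m$ is odd, then the smallest extremal designs contain exactly half of the vertices. For $d\equiv 2$ mod $4$ this settles the problem. In every other dimension we can take $m$ even, and we write $2m=2^t b$ with $b$ odd. Babecki and Thomas \cite[Section 5]{BT} used linear codes to build extremal designs with $2^{d-t}$ vertices, and conjectured that no positively weighted extremal design is smaller. For most $d$ the exponent $t$ is small, so the conjecture predicts that a constant fraction of the cube is needed.

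We show that a polynomially small fraction always suffices. Table~\ref{tab:main} summarizes Theorem~\ref{thm:frequency}. Its lower bounds and its first row follow from known arguments, and our contribution is the two remaining upper bounds. The conjecture fails by a factor of at least $b^{1/37}/56$. In particular it fails for all but $O(\log N)$ of the dimensions $d\le N$ to which it applies.

\begin{table}[h]
\begin{tabular}{l|c|c}
weights & lower bound & upper bound\\ \hline
equal & $2^{d-t}$ & $2^{d-t}$\\
positive & $2^d/(d+1)$ & $56\cdot 2^{d-t}\,b^{-1/37}=O(2^d/d^{1/37})$\\
real & $2^d/(d+1)$ & $(4+o(1))\,2^d/d$
\end{tabular}
\medskip
\caption{The size of a smallest extremal design of $Q_d$ in frequency order, for $d\not\equiv 2$ mod $4$.}
\label{tab:main}
\end{table}

Our main result, Theorem~\ref{thm:positive}, applies to every ordering of the eigenspaces. If $m$ is even and $\Lambda_m$ is ordered last, then $Q_d$ has a positively weighted extremal design of density at most
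\[
14\,m^{-1/37}+100\max\{0,\,1-d/(2m)\}.
\]
The second term is necessary, up to its constant, by a Hoffman bound. It follows that designs of vanishing density exist exactly when $m$ is even, $m\to\infty$, and $d\ge (2-o(1))m$. Through Gale duality we obtain facets that contain almost every vertex of the corresponding eigenpolytopes. For real weights we determine the order of magnitude in frequency order. For positive weights we do not find the optimal exponent, and our constants give no information in small dimensions.

Graphical designs are due to Steinerberger \cite{Ste}, and extremal designs to Golubev \cite{Gol}. Babecki \cite{Bab} related designs in $Q_d$ to linear codes. The correspondence between positively weighted designs and faces of eigenpolytopes is the main theorem of \cite{BT}, which also contains the best published upper bound for our problem that we know of. Combinatorial designs of hypercubes, including extremal ones, are studied further by Chowdhury, Steinerberger and Thomas \cite{CST} and by Chowdhury and Thomas \cite{CT}. Extremal combinatorial designs are the color classes of perfect $2$-colorings. These satisfy a divisibility condition, found in the work of Fon-Der-Flaass \cite{Fon}, which implies the conjecture for equal weights. Minimum supports of functions on $Q_d$ whose spectrum lies in an interval are studied in \cite{Val}.

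Our construction borrows two ideas from coding theory. The first is to discard a few symbols from an alphabet of size $2^T$ and use a Hamming code over a field of odd order. We take this from the asymptotically perfect coverings of Kabatiansky and Panchenko \cite{KP}. It evades the divisibility condition, but only when $m$ is divisible by a large power of two. The second is the eight-element Kerdock set behind the Nordstrom--Robinson code \cite[Chapter 15]{MS}. We show that this set gives a way to remove factors of two from $m$ one at a time, at a small cost, until $m\equiv 2$ mod $4$. This descent is the main new step.

The paper has the following structure. Section~\ref{sec:defs} fixes definitions and collects the lower bounds. Section~\ref{sec:colorings} introduces balanced colorings and carries out the descent. In Section~\ref{sec:positive} we turn these colorings into positively weighted designs and facets of eigenpolytopes. Section~\ref{sec:real} amplifies that result to a bound of the optimal order for real weights. Section~\ref{sec:frequency} returns to the frequency order and the conjecture.

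\section{Extremal Designs: Definitions and Lower Bounds}\label{sec:defs}

The graph $Q_d$ has vertex set $\FF_2^d$, adjacency matrix $A$ and Laplacian $L=dI-A$. We write $|x|$ for the Hamming weight of $x$. The eigenspace $\Lambda_m$ is spanned by the functions $\varphi_x(y)=(-1)^{x\cdot y}$ with $|x|=m$, and $L$ acts on it as multiplication by $2m$.

\begin{definition}
Let $1\le m\le d$. A set $W\subseteq\FF_2^d$ with nonzero real weights $(a_w)$ is an \emph{extremal design for $\Lambda_m$} if
\[
\sum_{w\in W}a_w\varphi(w)=2^{-d}\sum_{y\in\FF_2^d}\varphi(y)
\qquad\text{for all }\varphi\in\Lambda_i,\ i\ne m.
\]
Its \emph{density} is $|W|/2^d$. We denote by $\sigma(d,m)\le\sigma^+(d,m)\le\sigma^{c}(d,m)$ the least density of such a design with real, positive and equal weights, respectively.
\end{definition}

Extend $a$ by zero and put $f=2^da$. The definition says that $f-1$ is orthogonal to $\Lambda_i$ for all $i\neq m$, that is, $f-1\in\Lambda_m$. Extremal designs are therefore the supports of the solutions of
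\begin{equation}\label{eq:design}
Lf=2m(f-1).
\end{equation}
For a function $f$ on a finite set, $\dens(f)$ denotes the fraction of points at which $f$ is nonzero.

We begin with the known obstructions. Part (3) below is the Hoffman bound, in the form used by Friedman \cite{Fri} and Bierbrauer \cite{Bie}. Part (4) is the divisibility condition of \cite{Fon}.

\begin{proposition}\label{prop:lower}
Let $1\le m\le d$, and write $2m=2^tb$ with $b$ odd.
\begin{enumerate}
\item $\sigma(d,m)\ge\max\{1/(d+1),\,2^{-m}\}$.
\item If $m$ is odd, then $\sigma(d,m)=\sigma^+(d,m)=\sigma^c(d,m)=1/2$.
\item $\sigma^+(d,m)\ge 1-d/(2m)$.
\item $\sigma^c(d,m)\ge 2^{-t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ solve \eqref{eq:design}, and let $\EE$ denote the average over $\FF_2^d$. Then $\EE f=1$.

(1) If $f(y)=0$, then $Af(y)=2m\neq0$. So the support of $f$ is a dominating set, which gives the first bound. The second holds for every nonzero polynomial of degree at most $m$ on the cube \cite[Lemma 3.5]{OD}.

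(2) Every function in $\Lambda_m$ changes sign under $y\mapsto y+\ones$, so $f(y)+f(y+\ones)=2$. Hence $\dens(f)\ge 1/2$, and $f=1+\varphi_x$ with $|x|=m$ attains this bound.

(3) Assume $2m>d$ and $f\ge0$. Then $0\le\EE[f\cdot Af]=2m-(2m-d)\EE f^2$, while $1\le\dens(f)\,\EE f^2$ by the Cauchy--Schwarz inequality.

(4) A combinatorial design $W$ of density $\rho$ satisfies $L\ones_W=2m(\ones_W-\rho)$. Thus $2m\rho$ is an integer. So is $2^d\rho$, and hence so is $2^t\rho$.
\end{proof}

The next lemma records three standard ways to change the dimension. The last is Vasil'ev's doubling construction \cite{Vas}.

\begin{lemma}\label{lem:dimension}
The following hold for $\sigma$, and also for $\sigma^+$:
\begin{gather*}
\sigma(d+1,m)\le\sigma(d,m),\qquad \sigma(2m-1,m)\le\sigma(2m,m),\\
\sigma(4m,2m)\le\tfrac12\,\sigma(2m,m).
\end{gather*}
\end{lemma}

\begin{proof}
For the first inequality, add a coordinate on which $f$ does not depend. For the others, note that on $Q_{2m}$ equation \eqref{eq:design} reads $Af=2m$. Given a solution $f$ and $c\in\FF_2$, define $f_c(y)=f(y,\,c+|y|)$ on $Q_{2m-1}$, with $|y|$ reduced mod $2$. Then $Af_c+f_c=2m$, which is \eqref{eq:design} on $Q_{2m-1}$, and the densities of $f_0$ and $f_1$ average to $\dens(f)$. Finally, for $x,y\in\FF_2^{2m}$ let $F(x,y)=2f(x+y)$ if $|y|$ is even and $F(x,y)=0$ otherwise. Then $AF=4m$ and $\dens(F)=\dens(f)/2$.
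\end{proof}

\section{Balanced Colorings}\label{sec:colorings}

We will construct many designs at once, as the color classes of a coloring. It helps to allow two relaxations. The cube is replaced by a Cayley graph whose edge multiplicities may be negative, and a few vertices may receive a mixture of colors. We write $\pi_Y$ for the uniform distribution on a finite set $Y$.

\begin{definition}
A \emph{balanced coloring} with color set $Y$ consists of a finite $\FF_2$-vector space $G$, a function $\nu:G\to\ZZ$ with $M:=\sum_g\nu(g)\ne0$, and a probability distribution $\mu_x$ on $Y$ for each $x\in G$, such that
\begin{equation}\label{eq:balanced}
\sum_{g\in G}\nu(g)\,\mu_{x+g}=M\pi_Y\qquad\text{for all }x\in G.
\end{equation}
Its \emph{mass} is $M$ and its \emph{norm} is $\sum_g|\nu(g)|$. Its \emph{blur} is the fraction of $x\in G$ for which $\mu_x$ is not a point mass.
\end{definition}

Averaging \eqref{eq:balanced} over $x$ shows that the average of the $\mu_x$ is $\pi_Y$. We may multiply $\nu$ by a nonzero integer $k$. This multiplies the mass by $k$ and the norm by $|k|$, and does not change the blur.

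\begin{example}\label{ex:basic}
Let $G=Y=\FF_2^j$, let $\nu\equiv1$, and let $\mu_x$ be the point mass at $x$. This coloring has $2^j$ colors, mass and norm $2^j$, and blur $0$. It corresponds to the partition of $Q_{2^j-1}$ into cosets of the Hamming code. \qed
\end{example}

If the blur is $0$, then $|Y|$ divides both $M$ and $|G|$. So a coloring of mass $4$ times an odd number, with no blur, has at most four colors. The goal of this section is to show that a very small blur permits a very large number of colors.

\subsection{Two operations}

\begin{lemma}\label{lem:recolor}
A balanced coloring with $K'$ colors can be turned into one with $K$ colors that has the same mass and norm. The blur increases by at most $(K'\bmod K)/K'$.
\end{lemma}

\begin{proof}
Set aside $K'\bmod K$ of the old colors, and divide the others equally among the new colors. Replace each color that was set aside by the uniform distribution on the new colors. This linear map sends the old uniform distribution to the new one, so it preserves \eqref{eq:balanced}. A point mass $\mu_x$ remains a point mass unless its color was set aside. Since the $\mu_x$ average to the uniform distribution, this happens for at most a fraction $(K'\bmod K)/K'$ of all $x$.
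\end{proof}

For a subgroup $V$ of a finite abelian group $\Gamma$, let $E_V$ be the operator that averages a function on $\Gamma$ over the cosets of $V$.

\begin{lemma}\label{lem:sum}
Let $V_1,\ldots,V_n$ be subgroups of $\Gamma$, and let $M_1,\ldots,M_n$ be integers with sum $M\ne0$. Let $X:\Gamma\to Y$ be a map such that
\begin{equation}\label{eq:sum}
\sum_{i=1}^nM_i\,E_{V_i}\ones_{\{X=c\}}\equiv\frac{M}{|Y|}\qquad\text{for all }c\in Y.
\end{equation}
Suppose that for each $i$ there is a balanced coloring with $|V_i|$ colors and mass $\pm M_i$. Then there is a balanced coloring with color set $Y$ and mass $M$. Its norm is at most the sum of the $n$ norms, and its blur is at most the sum of the $n$ blurs.
\end{lemma}

\begin{proof}
Let the $i$th coloring be $(G_i,\nu_i,\mu^i)$. We may assume that its mass is $M_i$ and its color set is $V_i$. Put $G=G_1\oplus\cdots\oplus G_n$, extend each $\nu_i$ by zero from $G_i$ to $G$, and let $\nu=\sum_i\nu_i$. For $x=(x_1,\ldots,x_n)\in G$, choose independent random elements $v_i\in V_i$ with distributions $\mu^i_{x_i}$. Let $\mu_x$ be the distribution of $X(v_1+\cdots+v_n)$. The bounds on the norm and the blur are immediate.

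Fix $x$ and $i$. The distribution $\mu_x$ depends linearly on $\mu^i_{x_i}$. By \eqref{eq:balanced}, the sum $\sum_{g\in G_i}\nu_i(g)\mu_{x+g}$ is $M_i$ times the distribution obtained when $v_i$ is replaced by a uniform element of $V_i$. Adding an independent uniform element of $V_i$ to $v_i$ has the same effect, so
\[
\sum_{g\in G_i}\nu_i(g)\,\mu_{x+g}(c)=M_i\,\EE\Big[\big(E_{V_i}\ones_{\{X=c\}}\big)(v_1+\cdots+v_n)\Big].
\]
Summing over $i$ and using \eqref{eq:sum} gives \eqref{eq:balanced}.
\end{proof}

\subsection{Ternary colorings}

We first exceed the number of colors allowed by divisibility when the mass contains a large power of two. The identity \eqref{eq:ternary} below says that the lines through the origin partition the nonzero vectors of $\FF_3^r$, which is the fact underlying the ternary Hamming code.

\begin{proposition}\label{prop:ternary}
Let $T\ge4$ be even, let $q=2^T$, and let $\kappa$ be the largest power of $3$ with $\kappa\le\sqrt q$. For every $j\ge T$ there is a balanced coloring with $2^j$ colors, mass $q\kappa$, norm at most $2q^{3/2}$, and blur at most $6\cdot2^{j-T}q^{-1/2}$.
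\end{proposition}

\begin{proof}
Write $q=3N+1$ and $3\kappa=3^r$, and let $\Gamma=\ZZ_N\times\FF_3^r$. The space $\FF_3^r$ has $n=(3\kappa-1)/2$ one-dimensional subspaces $\ell$. We claim that
\begin{equation}\label{eq:ternary}
\sum_\ell E_{\ZZ_N\times\ell}-\frac{\kappa-1}{2}\,E_{\ZZ_N\times\{0\}}=\kappa E_\Gamma.
\end{equation}
Each side is convolution with a measure that is uniform on every coset of $\ZZ_N$. On the right, each coset has measure $1/3$. On the left, each nonzero coset has measure $1/3$, and the zero coset has measure $n/3-(\kappa-1)/2=1/3$. This proves the claim.

Example~\ref{ex:basic} and Lemma~\ref{lem:recolor} give colorings with $3N$ colors and with $N$ colors, each of mass and norm $q$ and of blur at most $1/q$. Multiply the second by $(\kappa-1)/2$. Now apply Lemma~\ref{lem:sum} to $q$ times \eqref{eq:ternary}, with $X$ the identity map. The result has $|\Gamma|=\kappa(q-1)$ colors, mass $q\kappa$, norm at most $q(2\kappa-1)$, and blur at most $(n+1)/q\le2\kappa/q$. Finally, pass to $2^j$ colors by Lemma~\ref{lem:recolor}. Since $\sqrt q/3<\kappa\le\sqrt q$, the blur is at most
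\[
\frac{2\kappa}{q}+\frac{2^j}{\kappa(q-1)}\le\frac{2+4\cdot2^{j-T}}{\sqrt q}\le \frac{6\cdot2^{j-T}}{\sqrt q}.\qedhere
\]
\end{proof}

\subsection{The descent}

Let $\Gamma_0=\FF_2^3\times\FF_2^3$, with standard bases $e_1,e_2,e_3$ and $e_1',e_2',e_3'$ for the two factors. Define $X_0:\Gamma_0\to\FF_2^3$ by
\[
X_0(v,w)=w+a(v),\qquad a_i(v)=v_i+v_{i+1}+v_{i+1}v_{i+2},
\]
with indices mod $3$. The fibers of $X_0$ are copies of the Kerdock set mentioned in the introduction, although we will not use this. Consider the subspaces
\begin{gather*}
V_1=\langle e_1+e_2+e_2',\ e_1'+e_2+e_2'\rangle,\qquad
V_2=\langle e_2+e_1+e_1',\ e_2'+e_1+e_1'\rangle,\\
V_3=\langle e_3,e_3'\rangle,\qquad V_4=\langle e_3\rangle,\qquad V_5=\langle e_3'\rangle,\qquad V_0=V_1+V_2.
\end{gather*}
Listing the elements shows that $V_1\cap V_2=0$, so $|V_0|=16$.

\begin{lemma}\label{lem:kerdock}
The operator
\[
H=2E_{V_0}-E_{V_1}-E_{V_2}-E_{V_3}+E_{V_4}+E_{V_5}
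\]
satisfies $H\ones_{\{X_0=c\}}\equiv1/8$ for all $c\in\FF_2^3$.
\end{lemma}

\begin{proof}
For $\xi\in\FF_2^3$ let $\psi_\xi=(-1)^{\xi\cdot X_0}$. We have $\ones_{\{X_0=c\}}=\frac18\sum_\xi(-1)^{\xi\cdot c}\psi_\xi$, and $H$ fixes $\psi_0=1$. So it suffices to prove that $H\psi_\xi=0$ for $\xi\ne0$.

Over $\FF_2$ we compute
\begin{align*}
\xi\cdot\big(a(v+\xi)+a(v)\big)
&=\sum_i\xi_i\big(\xi_i+\xi_{i+1}+\xi_{i+1}\xi_{i+2}+v_{i+1}\xi_{i+2}+v_{i+2}\xi_{i+1}\big)\\
&=1+(1+\xi_1)(1+\xi_2)(1+\xi_3),
\end{align*}
because each term containing a $v_k$ occurs twice. This equals $1$ when $\xi\ne0$, and so $\psi_\xi(v+\xi,w)=-\psi_\xi(v,w)$. Hence $\psi_\xi$ is a linear combination of the characters $\chi(v,w)=(-1)^{\eta\cdot v+\xi\cdot w}$ with $\eta\cdot\xi=1$.

Fix such a character. For $i=1,2$ let $\alpha_i=1$ if $\chi$ is trivial on $V_i$, and let $\alpha_i=0$ otherwise. Regard $\eta_3$ and $\xi_3$ as integers in $\{0,1\}$. Then $H$ multiplies $\chi$ by
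\begin{multline*}
2\alpha_1\alpha_2-\alpha_1-\alpha_2-(1-\eta_3)(1-\xi_3)+(1-\eta_3)+(1-\xi_3)\\
=1-(\alpha_1-\alpha_2)^2-\eta_3\xi_3.
\end{multline*}
Put $s_i=\eta_i+\xi_i$. Modulo $2$,
\[
\alpha_1\equiv(1+\eta_1+s_2)(1+\xi_1+s_2)\equiv(1+s_1)(1+s_2)+\eta_1\xi_1,
\]
and likewise $\alpha_2\equiv(1+s_1)(1+s_2)+\eta_2\xi_2$. Therefore $(\alpha_1-\alpha_2)^2+\eta_3\xi_3\equiv\eta\cdot\xi\equiv1$. Both summands lie in $\{0,1\}$, so their sum is exactly $1$ and $H\chi=0$.
\end{proof}

Only one subspace in Lemma~\ref{lem:kerdock} has more elements than $X_0$ has colors, and its coefficient is even. This is what allows us to halve the mass.

\begin{proposition}\label{prop:step}
Let $j\ge3$. Suppose that $\mathcal C$ is a balanced coloring with $2^{j+1}$ colors and mass $2M$, and that $\mathcal C'$ is one with $2^{j-1}$ colors and mass $M$. Then there is a balanced coloring with $2^j$ colors and mass $M$. Its norm is at most that of $\mathcal C$ plus five times that of $\mathcal C'$, and the same holds for its blur.
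\end{proposition}

\begin{proof}
Let $F=\FF_2^{j-3}$, let $\Gamma=\Gamma_0\times F$, and define $X:\Gamma\to\FF_2^3\times F$ by $X(\gamma,y)=(X_0(\gamma),y)$. By Lemma~\ref{lem:kerdock}, equation \eqref{eq:sum} holds for the subgroups $V_0\times F,\ldots,V_5\times F$ with coefficients $2M,-M,-M,-M,M,M$. The first subgroup has $2^{j+1}$ elements, the next three have $2^{j-1}$, and the last two have $2^{j-2}$. By Lemma~\ref{lem:recolor}, $\mathcal C'$ also yields a coloring with $2^{j-2}$ colors and no additional blur. Now apply Lemma~\ref{lem:sum}.
\end{proof}

It is essential that $\mathcal C$ is used only once. As a result, the blur grows slowly during the descent compared with the saving $2^{-T/2}$ in Proposition~\ref{prop:ternary}.

\begin{theorem}\label{thm:coloring}
For every integer $D\ge1$ there is a balanced coloring with $2^{D+2}$ colors, mass $4\kappa$ for some odd $\kappa$, norm at most $2^{35D+1}$, and blur at most $6\cdot2^{-D}$.
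\end{theorem}

\begin{proof}
Let $T=18D$, and take $q$ and $\kappa$ as in Proposition~\ref{prop:ternary}. For $2\le t\le T$ and $j\ge t$, put
\[
\Phi(j,t)=100^{\,j-t}\,(20/19)^{T-t}.
\]
We claim that there is a balanced coloring with $2^j$ colors, mass $2^t\kappa$, norm at most $2q^{3/2}\Phi(j,t)$, and blur at most $6q^{-1/2}\Phi(j,t)$.

We use induction on $(j-t)+(T-t)$. If $j=t$, multiply Example~\ref{ex:basic} by $\kappa$. If $t=T$, use Proposition~\ref{prop:ternary}. Otherwise $j\ge3$, and we apply Proposition~\ref{prop:step} to the colorings for $(j+1,t+1)$ and $(j-1,t)$. The required bounds follow from
\[
\Phi(j+1,t+1)+5\,\Phi(j-1,t)=\Big(\frac{19}{20}+\frac{5}{100}\Big)\Phi(j,t)=\Phi(j,t).
\]

Now take $t=2$ and $j=D+2$. Since $(20/19)^{18}<2.52$, we have $\Phi(D+2,2)\le2^{8D}$. As $q^{1/2}=2^{9D}$, the norm is at most $2^{35D+1}$ and the blur is at most $6\cdot2^{-D}$.
\end{proof}

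\begin{remark}
The descent cannot continue to $t=1$. Proposition~\ref{prop:step} needs $j\ge3$, so it does not produce a coloring with four colors and mass $2\kappa$. This agrees with Proposition~\ref{prop:lower}(2).
\end{remark}

\section{Positively Weighted Designs}\label{sec:positive}

\subsection{From colorings to designs}

We now remove the negative multiplicities, adjust the mass to $2m$, and pull the coloring back to a cube.

\begin{proposition}\label{prop:pullback}
Suppose there is a balanced coloring with $K=2^j\ge4$ colors, mass $4\kappa$ with $\kappa$ odd, norm at most $R$, and blur at most $\beta$. If $m$ is even, $2m\ge K^2R$ and $d\ge2m\big(1-\frac1{2K}\big)$, then $\sigma^+(d,m)\le1/K+\beta$.
\end{proposition}

\begin{proof}
Let the coloring be $(G,\nu,\mu)$, with color set $Y=\FF_2^j$. Define $h:G\times Y\to\RR_{\ge0}$ by $h(x,y)=K\mu_x(y)$. Then $\dens(h)\le1/K+\beta$, and for all $x$ and $y$,
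\begin{equation}\label{eq:twotiles}
\sum_{g\in G}\nu(g)\,h(x+g,y)=4\kappa,\qquad\sum_{z\in Y}h(x,y+z)=K.
\end{equation}

Since $\kappa$ is odd and $4$ divides $2m$, there is an integer $0\le k<K/4$ with $4\kappa k\equiv2m$ mod $K$. Let $\nu^-=\max\{-\nu,0\}$, and define the integer $s$ by
\[
2m=4\kappa k+K\Big(s+k\sum_{g}\nu^-(g)\Big).
\]
Both $4\kappa$ and $\sum_g\nu^-(g)$ are at most $R$. Hence $Ks\ge2m-k(1+K)R\ge2m-K^2R/2\ge m$. Define a nonnegative integer function on $G\times Y$ by
\[
\omega(g,z)=k\,\nu(g)\,\ones_{\{z=0\}}+k\,\nu^-(g)+s\,\ones_{\{g=0\}}.
\]
Its total is $2m$, and $\omega(0,0)\ge s\ge m/K$. By \eqref{eq:twotiles},
\[
\sum_{p\in G\times Y}\omega(p)\,h(w+p)=2m\qquad\text{for all }w\in G\times Y.
\]

List the nonzero elements $p$ of $G\times Y$ with multiplicities $\omega(p)$. The list has length at most $2m-m/K\le d$, so we can pad it with zeros to obtain $p_1,\ldots,p_d$. For $w\in G\times Y$ define $f_w(y)=h(w+\sum_iy_ip_i)$ on $Q_d$. With $w'=w+\sum_iy_ip_i$,
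\[
Lf_w(y)=\sum_{i=1}^d\big(h(w')-h(w'+p_i)\big)=\sum_p\omega(p)\big(h(w')-h(w'+p)\big)=2m\big(f_w(y)-1\big).
\]
So every $f_w$ is a nonnegative solution of \eqref{eq:design}. The average of $\dens(f_w)$ over $w$ is $\dens(h)$, and we choose $w$ for which it is no larger.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:positive}
If $m$ is even and $2\le m\le d$, then
\[
\sigma^+(d,m)\le14\,m^{-1/37}+100\max\Big\{0,\ 1-\frac d{2m}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\theta=\max\{(16/m)^{1/37},\ 8(1-d/(2m))\}$. The right-hand side is at least $12.5\,\theta$, so there is nothing to prove if $\theta>1/2$. Otherwise choose an integer $D\ge1$ with $\theta\le2^{-D}<2\theta$, and let $K=2^{D+2}$. Then
\[
2m\ge2^{37D+5}=K^2\,2^{35D+1}\qquad\text{and}\qquad1-\frac{d}{2m}\le\frac1{2K}.
\]
Theorem~\ref{thm:coloring} and Proposition~\ref{prop:pullback} give $\sigma^+(d,m)\le6.25\cdot2^{-D}\le12.5\,\theta$.
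\end{proof}

Together with Proposition~\ref{prop:lower}, this identifies all orderings that admit sparse designs.

\begin{corollary}\label{cor:classification}
Let $1\le m_n\le d_n$. Then $\sigma^+(d_n,m_n)\to0$ if and only if $m_n$ is eventually even, $m_n\to\infty$, and $\liminf d_n/m_n\ge2$. Moreover, if $m\le d$ is even and $1-d/(2m)\ge m^{-1/37}$, then the Hoffman bound is tight up to a constant factor:
\[
1-\frac{d}{2m}\le\sigma^+(d,m)\le114\Big(1-\frac d{2m}\Big).
\]
\end{corollary}

\subsection{Facets of eigenpolytopes}

The \emph{eigenpolytope} $P_m$ of $Q_d$ is the convex hull of the points $c(y)=(\varphi_x(y))_{|x|=m}$ for $y\in\FF_2^d$. By Gale duality \cite[Section 3]{BT}, a set $W$ is an inclusion-minimal positively weighted extremal design for $\Lambda_m$ exactly when $\{y:y\notin W\}$ is the set of labels of the points $c(y)$ on a facet of $P_m$. For even $m$ with $0<m<d$, every $c(y)$ is a vertex, and every vertex has exactly two labels \cite[Section 5.1]{BT}. Theorem~\ref{thm:positive} therefore has the following consequence.

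\begin{corollary}\label{cor:facets}
If $m\ge2$ is even and $d\ge2m-1$, then $P_m$ has a facet that contains at least a fraction $1-14\,m^{-1/37}$ of its vertices.
\end{corollary}

For comparison, no facet contains more than half of the vertices when $m$ is odd. For $m=2$ the polytope is the cut polytope, whose largest facets contain three quarters of the vertices \cite[Proposition 26.3.12]{DL}.

\section{Designs with Real Weights}\label{sec:real}

Negative weights allow us to cancel most of the support of a design, and to improve any polynomial bound to one of the optimal order. For a positive multiple $M$ of $4$, write $\tau(M)=\sigma(M,M/2)$. Theorem~\ref{thm:positive} gives $\tau(M)=O(M^{-1/37})$. Starting from $\sigma(2,1)=1/2$, Lemma~\ref{lem:dimension} gives $\tau(2^j)\le2^{-j}$.

In this section $M$ is a large multiple of $4$, and all implied constants are absolute. We put
\[
\varepsilon=M^{-1/37},\qquad z=\lceil\varepsilon^{1/2}M\rceil.
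\]
A function $f$ on $Q_M$ has \emph{type $w$ on $B$} if it depends only on the coordinates in $B\subseteq[M]$ and satisfies $Lf=w(f-1)$. We will use two facts about functions $f_i$ of types $w_i$ on pairwise disjoint sets. First, $\phi=\prod_i(1-f_i)$ satisfies $L\phi=(\sum_iw_i)\phi$. Second, the density of $f_1f_2$ is the product of their densities.

We first show that the Hoffman bound does not apply to real weights.

\begin{lemma}\label{lem:slack}
Let $w$ be a multiple of $4$ with $M/2\le w\le M$, and let $C\subseteq[M]$ have at least $w-z$ elements. Then there is a function of type $w$ on $C$ with density $O(\varepsilon)$.
\end{lemma}

\begin{proof}
Write $w=w_1+w_2$, where $w_1,w_2\ge M/5$ are multiples of $4$. Choose disjoint sets $C_1,C_2,Z\subseteq C$ with $|C_i|=w_i-z$ and $|Z|=z$. By Theorem~\ref{thm:positive}, there are functions $f_i$ of type $w_i$ on $C_i$ with density $O(\varepsilon^{1/2})$. By the same theorem, there are functions $h_i$ of type $w_i$ on $C_i\cup Z$ with density $O(\varepsilon)$. Let
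\[
f=f_1f_2+h_1(1-f_2)+h_2(1-f_1).
\]
Then $\dens(f)=O(\varepsilon)$, and $f$ has type $w$ because
\[
1-f=(1-h_1)(1-f_2)+(1-f_1)(1-h_2)-(1-f_1)(1-f_2).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:real}
As $M\to\infty$ through multiples of $4$, we have $\tau(M)\le(4+o(1))/M$.
\end{theorem}

\begin{proof}
Let $\Lambda=\Lambda_{M/2}$. For a function $f$ on $Q_M$, let $\rho(f)$ be the least value of $\dens(f-\phi)$ over $\phi\in\Lambda$. Then $\rho(f+g)\le\rho(f)+\rho(g)$, and $\rho(cf)\le\rho(f)$ for all real $c$. By \eqref{eq:design}, $\tau(M)=\rho(1)$.

Let $q$ be the power of two with $M/16<q\le M/8$. Call $B\subseteq[M]$ a \emph{block} if $|B|$ is a multiple of $4$ and $q\le|B|\le4q$. For each block fix a function $f_B$ of type $|B|$ on $B$ with density $\tau(|B|)$. Let $\eta=O(\varepsilon)$ be the largest of these densities, and abbreviate $f_{\{1,\ldots,a\}}$ to $f_a$.

\emph{Moving a block.} Let $B$ and $B'$ be blocks of equal size with $|B'\setminus B|\le z$. Lemma~\ref{lem:slack} gives a function $g$ of type $M-|B|$ on $[M]\setminus(B\cup B')$ with density $O(\varepsilon)$. Both $(1-f_B)(1-g)$ and $(1-f_{B'})(1-g)$ lie in $\Lambda$, so
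\[
\rho(f_B-f_{B'})\le\dens\big((f_B-f_{B'})g\big)=O(\eta\varepsilon).
\]
Any two blocks of equal size are joined by $O(\varepsilon^{-1/2})$ such moves. Hence
\begin{equation}\label{eq:move}
\rho(f_B-f_{|B|})=O(\eta\varepsilon^{1/2})\qquad\text{for every block }B.
\end{equation}

\emph{Merging two blocks.} Let $B$ and $B'$ be disjoint blocks whose union is a block, and put $S=f_B+f_{B'}-f_{B\cup B'}$. Let $g$ have type $M-|B\cup B'|$ on the remaining coordinates, with density $O(\varepsilon)$. Then
\[
(S-f_Bf_{B'})(1-g)=(1-f_{B\cup B'})(1-g)-(1-f_B)(1-f_{B'})(1-g)\in\Lambda,
\]
so $\rho(S)\le\dens(Sg)+\dens(f_Bf_{B'})=O(\eta\varepsilon)$. Combining this with \eqref{eq:move}, we obtain
\begin{equation}\label{eq:merge}
\rho(f_a+f_{a'}-f_{a+a'})=O(\eta\varepsilon^{1/2})
\end{equation}
whenever $a$, $a'$ and $a+a'$ are sizes of blocks.

\emph{Reducing to one block.} Let $a_i$ be the integer in $[q,2q)$ congruent to $2^iM$ mod $q$. It is a multiple of $4$, and $2a_i=a_{i+1}+c_iq$ with $c_i\in\{1,2\}$. Two applications of \eqref{eq:merge} give
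\[
\rho(2f_{a_i}-f_{a_{i+1}}-f_{c_iq})=O(\eta\varepsilon^{1/2}).
\]
The same bound holds for $\rho(2f_q-f_{2q})$ and $\rho(2f_{2q}-f_{4q})$. For $i=\log_2q$ we have $a_i=q$. A linear combination of these $O(\log M)$ relations therefore gives a real number $\lambda$ with
\begin{equation}\label{eq:chain}
\rho(f_{a_0}-\lambda f_{4q})=O(\eta\varepsilon^{1/2}\log M),
\qquad
\rho(f_q-\tfrac14f_{4q})=O(\eta\varepsilon^{1/2}).
\end{equation}

Now partition $[M]$ into one block of size $a_0$ and at most $15$ blocks of size $q$. The product of the functions $1-f_B$ over this partition lies in $\Lambda$. It agrees with $1-\sum_Bf_B$ except where two of the $f_B$ are nonzero, so $\rho(1-\sum_Bf_B)=O(\eta^2)$. By \eqref{eq:move} and \eqref{eq:chain}, there is a real number $\lambda'$ with $\rho(1-\lambda'f_{4q})=O(\eta\varepsilon^{1/2}\log M)$. Since $\dens(f_{4q})\le1/(4q)<4/M$, we conclude that
\[
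\tau(M)=\rho(1)\le4/M+O(\eta\varepsilon^{1/2}\log M).
\]
All block sizes lie between $M/16$ and $M/2$, so this implies
\[
M\tau(M)\le4+o(1)\cdot\max\{a\,\tau(a):a\le M/2,\ 4\mid a\}.
\]
By induction $M\tau(M)$ is bounded, and the same inequality then gives $M\tau(M)\le4+o(1)$.
\end{proof}

\section{The Frequency Order}\label{sec:frequency}

The normalized adjacency matrix of $Q_d$ has eigenvalue $1-2m/d$ on $\Lambda_m$. The frequency order sorts these eigenvalues by decreasing absolute value, so the last eigenspace has $|d-2m|\le1$. For odd $d$ there is a tie between an odd and an even index. By Proposition~\ref{prop:lower}(2), an odd index always gives smallest designs of size $2^{d-1}$. Following \cite{BT}, we break the tie in favor of the even index.

\begin{theorem}\label{thm:frequency}
Let $d\ge3$ with $d\not\equiv2$ mod $4$. Let $m$ be the even integer with $|d-2m|\le1$, and write $2m=2^tb$ with $b$ odd. Order $\Lambda_m$ last.
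\begin{enumerate}
\item A smallest combinatorial extremal design of $Q_d$ has exactly $2^{d-t}$ vertices.
\item A smallest positively weighted extremal design has at least $2^d/(d+1)$ and at most $56\cdot2^{d-t}b^{-1/37}=O(2^d/d^{1/37})$ vertices.
\item A smallest extremal design with real weights has at least $2^d/(d+1)$ and at most $(4+o(1))\,2^d/d$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are in Proposition~\ref{prop:lower}. The upper bound in (1) is attained by the linear codes of \cite[Section 5]{BT}. By Lemma~\ref{lem:dimension}, it is enough to prove the other upper bounds for $d=2m$. Part (3) is then Theorem~\ref{thm:real}. For (2), apply the doubling in Lemma~\ref{lem:dimension} $t-2$ times, followed by Theorem~\ref{thm:positive}:
\[
\sigma^+(2m,m)\le2^{2-t}\,\sigma^+(4b,2b)\le56\cdot2^{-t}\,b^{-1/37}.
\]
The final expression is at most $56\,(2m)^{-1/37}$.
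\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:frequency}, divide the size of a smallest positively weighted extremal design by the value $2^{d-t}$ conjectured in \cite{BT}. The ratio lies between $1/(2b)$ and $56\,b^{-1/37}$. Thus the conjecture holds up to a constant factor along a sequence of dimensions if and only if the odd part $b$ remains bounded.
\end{corollary}

\begin{proof}
Use part (2) of the theorem together with $d+1\le4m=2^{t+1}b$.
\end{proof}

For $d\equiv3$ mod $4$, equation \eqref{eq:design} says that $f/(d+1)$ gives total weight $1$ to every Hamming ball of radius one. So Theorem~\ref{thm:frequency} also shows that there are fractional perfect codes supported on a polynomially small part of the cube in all of these lengths. For $d\equiv1$ mod $4$, every fractional perfect code occupies at least half of the cube, by Proposition~\ref{prop:lower}(2).

We have made little effort to optimize the exponent $1/37$. The designs of Section~\ref{sec:real} reach the exponent $1$, but they rely on cancellation between weights of opposite signs. We do not know whether this is necessary.

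\begin{question}
Is $\sigma^+(2m,m)=m^{-1+o(1)}$ as $m\to\infty$ through even integers?
\end{question}

\end{document}
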